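\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\DeclareMathOperator{\ex}{ex}
\def\h{\mathcal H}
\def\Q{\mathcal Q}
\def\R{\mathcal R}
\def\G{\mathcal G}
\def\E{\mathcal E}
\def\BM{\mathcal{BM}}
\def\BS{\mathcal{BS}}
\def\BC{\mathcal{BC}}

\begin{document}
\title{The Extremal Hypergraphs without a Berge Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forbidding all Berge cycles of length at least $k$ is the same as forbidding $C_k$ as a Berge minor. We solve the corresponding extremal problem, in large uniformity, for every $2$-connected graph $F$ with sufficiently many edges. If $F$ has $k$ edges and $r\ge r_0(k)$, then an $n$-vertex $r$-uniform hypergraph with no Berge $F$-minor has at most $(k-1)(n-1)/r$ hyperedges, and equality holds exactly for the block trees that are extremal for long Berge cycles. In particular this gives the exact extremal function of large complete minors. We prove the same theorem for multi-hypergraphs, and for subdivisions of graphs with two adjacent vertices of small degree. For subdivisions of an arbitrary connected graph we obtain a bound that is asymptotically sharp as $r$ grows.
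\end{abstract}

\section{Introduction}

A graph has a cycle of length at least $k$ if and only if it has $C_k$ as a minor. The following classical result is therefore one of the few exact answers to the question of how many edges force a given minor.

\begin{theorem}[Erd\H{o}s, Gallai~\cite{EG}]
For $k\ge3$, an $n$-vertex graph with no $C_k$-minor has at most $(k-1)(n-1)/2$ edges.
\end{theorem}

The general question goes back to Mader~\cite{Mader68}, who answered it for $K_t$ with $t\le 7$. The cases $t=8,9$ are due to J\o rgensen~\cite{J} and to Song and Thomas~\cite{ST}. For large $t$ the extremal density is $(0.319\ldots+o(1))\,t\sqrt{\ln t}$, by Thomason~\cite{Th}, and it is attained using pseudorandom graphs. For subdivisions of $K_t$ the density has order $t^2$, by Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS}. We consider these problems for hypergraphs, using the notion of containment of Gerbner and Palmer~\cite{GP}.

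\begin{definition}
A hypergraph $\h$ contains a \emph{Berge copy} of a graph $G$ if the vertices of $G$ can be mapped to distinct vertices of $\h$, and the edges of $G$ to distinct hyperedges of $\h$, so that the image of each edge contains the images of its two ends.
\end{definition}

\begin{definition}
A \emph{Berge $F$-minor} is a Berge copy of a graph that has $F$ as a minor. A \emph{Berge subdivision} of $F$ is a Berge copy of a subdivision of $F$.
\end{definition}

An \emph{$r$-graph} is an $r$-uniform hypergraph without repeated hyperedges. In a \emph{multi $r$-graph} repetitions are allowed.

Paths and cycles are well understood. The study of Berge paths was begun by Gy\H{o}ri, Katona and Lemons~\cite{GKL}; see \cite{CGHMZ,LL,ZGZ} for recent exact results on paths and on connected variants. Sharp bounds for Berge cycles of length at least $k$ were found by F\"uredi, Kostochka and Luo~\cite{FKL} for $k\ge r+3$, by Ergemlidze et al.~\cite{EGMSTZ} for $k\in\{r+1,r+2\}$, and by Kostochka and Luo~\cite{KL} for $k<r$. Our starting point is the following theorem.

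\begin{theorem}[Gy\H{o}ri, Lemons, Salia, Zamora~\cite{GLSZ}]\label{GLSZ}
Let $4\le k<r$. An $n$-vertex $r$-graph with no Berge cycle of length at least $k$ has at most $(k-1)(n-1)/r$ hyperedges, and such a multi $r$-graph has at most $(k-1)(n-1)/(r-1)$. Equality holds only for block trees with $k-1$ hyperedges in each block.
\end{theorem}

The same paper finds the exact values for all $n$, as well as for $k=r$. For trees there is a related result.

\begin{theorem}[Gy\H{o}ri, Salia, Tompkins, Zamora~\cite{GSTZ}]
Let $T$ be a tree with $k$ edges, other than a star, and let $r\ge k(k-2)$. An $n$-vertex $r$-graph with no Berge copy of $T$ has at most $(k-1)n/(r+1)$ hyperedges.
\end{theorem}

In this paper we show that Theorem~\ref{GLSZ} is one case of a general phenomenon. In large uniformity, the cycle can be replaced by any large $2$-connected graph, and both the bound and the extremal hypergraphs depend only on its number of edges. We are not aware of an earlier exact result of this kind for complete minors. We follow \cite{GLSZ} in arguing by induction from a structural lemma, and we borrow the notion of a cluster from \cite{GSTZ}. The longest-path arguments used for cycles are not available here. We replace them by a linkage argument and a pendant pair theorem for cuts between clusters.

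\section{Notation and results}

Unless stated otherwise, a hypergraph $\h$ may have repeated hyperedges, and these may have different sizes. We write $V(\h)$ and $E(\h)$ for its vertices and hyperedges. To \emph{delete} a vertex is to remove it from $V(\h)$ and from every hyperedge containing it. This creates no new Berge copies. The \emph{incidence graph} $B(\h)$ is the bipartite graph on $V(\h)\cup E(\h)$ in which $x$ is adjacent to $e$ when $x\in e$. We call its vertices \emph{nodes}. A Berge subdivision of $F$ in $\h$ is the same as a subdivision of $F$ in $B(\h)$ whose branch nodes all lie in $V(\h)$.

Let $\BM(F)$ and $\BS(F)$ be the families of Berge $F$-minors and Berge subdivisions of $F$. We write $\ex_r(n,\cdot)$ and $\ex_r^{multi}(n,\cdot)$ for the Tur\'an numbers of $r$-graphs and of multi $r$-graphs.

For $s\in\{r,r+1\}$, an \emph{$(s,k-1)$-block tree} is built from a single vertex by repeating the following step: choose one existing vertex, add $s-1$ new vertices, and place $k-1$ hyperedges of size $r$ on these $s$ vertices. For $s=r+1$ the hyperedges must be distinct.

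Our main results are the following.

\begin{theorem}\label{minor}
There is an absolute constant $k_0$ such that for every $k\ge k_0$ there is an $r_0$ with the following property. If $F$ is a graph with $k$ edges and minimum degree at least $2$, and $r\ge r_0$, then
\[
\ex_r(n,\BM(F))\le\frac{(k-1)(n-1)}{r},\qquad
\ex_r^{multi}(n,\BM(F))\le\frac{(k-1)(n-1)}{r-1}.
\]
If $F$ is $2$-connected, then the hypergraphs attaining these bounds are exactly the $(r+1,k-1)$-block trees and the $(r,k-1)$-block trees, respectively.
\end{theorem}

\begin{corollary}\label{clique}
Let $t$ be sufficiently large, and let $r$ be sufficiently large in terms of $t$. If $r$ divides $n-1$, then
\[
\ex_r(n,\BM(K_t))=\left(\binom t2-1\right)\frac{n-1}{r}.
\]
\end{corollary}

\begin{theorem}\label{subdiv}
Theorem~\ref{minor} remains true with $\BS(F)$ in place of $\BM(F)$, provided that $F$ has an edge $uv$ with $d(u)+d(v)\le\sqrt k/2$.
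\end{theorem}

\begin{theorem}\label{all}
For every $k\ge2$ there is a constant $C$ such that, for every connected graph $F$ with $k$ edges and every $r>C$,
\[
\floor{\frac n{r+1}}(k-1)\le \ex_r(n,\BS(F))\le\ex_r^{multi}(n,\BS(F))\le\frac{(k-1)n}{r-C}.
\]
\end{theorem}

\begin{remark}
The proof gives $k_0=2\cdot10^{10}$ and $r_0=2^{O(k^2)}$, and we have not tried to optimize either. For cycles, Theorem~\ref{GLSZ} thus covers a much wider range. Theorem~\ref{subdiv} does not apply to complete graphs. For subdivisions of $K_t$ we prove only the asymptotic bound of Theorem~\ref{all}.
\end{remark}

These results rest on two lemmas.

\begin{definition}
A \emph{cluster} is a set $\Q$ of $k-1$ hyperedges with at least $5k$ common vertices. The set $P(\Q)$ of all their common vertices is its \emph{core}.
\end{definition}

\begin{lemma}\label{sparse}
For every $k\ge2$ there is a constant $C=C(k)\ge k$ with the following property. Let $F$ be a graph with $k$ edges and no isolated vertices, and let $\h$ be a $\BS(F)$-free hypergraph on $n$ vertices. Then
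\[
\sum_{e\in E(\h)}(|e|-C)\le(k-1)n .
\]
If, in addition, $k\ge3$, $F$ has two disjoint edges and $\h$ has no cluster, then the sum is at most $(k-2)n$.
\end{lemma}

Our induction shrinks hyperedges, so we count them with weights. Put
\[
\gamma=2C+k,\qquad\theta=1000\gamma,\qquad r_0=(k+2)\theta,
\]
and fix $r\ge r_0$. Let $\eta=0$ when we deal with $r$-graphs, and $\eta=1$ when we deal with multi $r$-graphs. A hyperedge $e$ with $|e|\le r$ has \emph{weight}
\[
\omega(e)=\max\{\,r-\eta-4(r-|e|),\ |e|-\theta,\ 0\,\},
\]
and $\omega(\h)$ denotes the total weight. A hyperedge of size $r$ has weight $r-\eta$.

Fix $F$ as in Theorem~\ref{minor} or Theorem~\ref{subdiv}. A hypergraph is \emph{admissible} if it is $\BM(F)$-free or $\BS(F)$-free, respectively, its hyperedges have size at most $r$, and, when $\eta=0$, no hyperedge of size $r$ is repeated. An admissible hypergraph is $\BS(F)$-free in both settings. It stays admissible when vertices or hyperedges are deleted.

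\begin{lemma}\label{main}
Let $\h$ be an admissible hypergraph on $n$ vertices with at least one hyperedge, in which every hyperedge has positive weight. Then at least one of the following holds.
\begin{enumerate}[label=\roman*)]
\item $\omega(\h)<(k-1)(n-1)$.
\item There are a set $J\subsetneq V(\h)$ and a nonempty set of hyperedges such that deleting both decreases the weight by less than $(k-1)|J|$.
\item There are a set $J\subsetneq V(\h)$ of size $r-\eta$ and a cluster $\Q$ such that every hyperedge meeting $J$ belongs to $\Q$.
\end{enumerate}
\end{lemma}

Section~\ref{proofs} derives the theorems from the lemmas. Lemmas~\ref{sparse} and~\ref{main} are proved in Sections~\ref{secsparse} and~\ref{secmain}.

\section{Proof of main results}\label{proofs}

\subsection{Proof of Theorems~\ref{minor} and~\ref{subdiv}}

A cluster is one hyperedge short of containing $F$. The next claim shows how a path outside it supplies the missing edge.

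\begin{claim}\label{outside}
Let $\h$ be admissible, let $\Q$ be a cluster, and let $uv$ be an edge of $F$. Suppose that each of two distinct vertices lies in at least $d(u)+d(v)$ hyperedges of $\Q$. Then every Berge path between them uses a hyperedge of $\Q$.
\end{claim}

\begin{proof}
Otherwise take a shortest Berge path that avoids $\Q$ and joins two such vertices $x$ and $y$. None of its internal vertices lies in $P(\Q)$. Map $u$ to $x$, map $v$ to $y$, and use the path for the edge $uv$. Map the other vertices of $F$ into $P(\Q)\setminus\{x,y\}$. Choose $d(u)-1$ hyperedges of $\Q$ containing $x$ for the other edges at $u$, and $d(v)-1$ further ones containing $y$ for the other edges at $v$. The remaining hyperedges of $\Q$ represent the remaining edges. This gives a Berge subdivision of $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{minor} and~\ref{subdiv}]
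We first show that every admissible hypergraph on $n\ge1$ vertices satisfies
\begin{equation}\label{weight}
\omega(\h)\le(k-1)(n-1).
\end{equation}
We use induction on the total number of vertices and hyperedges. We may delete hyperedges of weight zero, and we may assume that some hyperedge remains. Now apply Lemma~\ref{main}. In case i) there is nothing to prove. In case ii) induction gives \eqref{weight} with strict inequality. In case iii), deleting $J$ and $\Q$ decreases the weight by at most $(k-1)(r-\eta)=(k-1)|J|$, and induction again applies. For $r$-uniform $\h$, inequality \eqref{weight} is the asserted upper bound.

Next suppose that $\h$ is $r$-uniform and attains equality. We show by induction on $n$ that it is an $(r+1-\eta,k-1)$-block tree. This is clear for $n=1$. For $n>1$ we must be in case iii). The hypergraph $\h'$ obtained by deleting $J$ and $\Q$ is $r$-uniform and attains equality, so it is a block tree.

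Suppose that a Berge path made of hyperedges of $\Q$ joins distinct vertices $x,y$ of $\h'$. Choose a block of $\h'$ whose hyperedges separate $x$ from $y$ in $\h'$. These hyperedges form a cluster $\Q_1$, and two distinct vertices of the block are joined in $\h$ by a Berge path avoiding $\Q_1$. Every vertex of the block lies in at least $k-2$ hyperedges of $\Q_1$. Also, $F$ has an edge $uv$ with $d(u)+d(v)\le k-2$ (see Claim~\ref{graph} below). This contradicts Claim~\ref{outside}.

Consequently each hyperedge of $\Q$ has at most one vertex outside $J$. Since $|J|\le r$, any two of them meet inside $J$. They therefore cannot contain two different vertices of $\h'$. So all of them lie in $J\cup\{x\}$ for one vertex $x$ of $\h'$, and $\h$ is a block tree.

Finally, let $F$ be $2$-connected. A graph with an $F$-minor has a $2$-connected subgraph with at least $k$ edges. Any two of these edges lie on a common cycle, and every Berge cycle of a block tree lies within one block. Since a block has only $k-1$ hyperedges, block trees are $\BM(F)$-free, and hence $\BS(F)$-free. They attain the bounds.
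\end{proof}

\subsection{Proof of Corollary~\ref{clique} and Theorem~\ref{all}}

\begin{proof}[Proof of Corollary~\ref{clique}]
Apply Theorem~\ref{minor} with $F=K_t$. An $(r+1,k-1)$-block tree on $n$ vertices exists whenever $r$ divides $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
The upper bound is the first part of Lemma~\ref{sparse}. For the lower bound, take $\floor{n/(r+1)}$ disjoint sets of size $r+1$ and place $k-1$ hyperedges in each.
\end{proof}

\section{Proof of Lemma~\ref{sparse}}\label{secsparse}

We use three standard results.
\begin{itemize}
\item (Mader~\cite{Mader72}) A graph of average degree at least $4q$ has a $q$-connected subgraph.
\item (Thomas and Wollan~\cite{TW}) Every $10k$-connected graph is $k$-linked. That is, any $k$ disjoint pairs of vertices can be joined by disjoint paths.
\item (Erd\H{o}s and Rado~\cite{ER}) Among more than $d!\,t^d$ distinct sets of size $d$, there are $t$ forming a \emph{sunflower}: any two of them have the same intersection, called the kernel.
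\end{itemize}
The choice of a minimal dense subfamily below is adapted from Mader's proof of the first result.

Put $d=k$ for the first assertion of the lemma and $d=k-1$ for the second. In both cases $d\ge2$, and no $d$ hyperedges have $5k$ common vertices. For $d=k$ this holds because $F$ has at most $2k$ vertices. Set
\[
q=10k^2,\qquad s=4k,\qquad M=5k\cdot 2^{2s}.
\]
Let $A$ be sufficiently large in terms of $k$, and put $C=4q(A+1)$. Write $m=|E(\h)|$ and suppose, for a contradiction, that $\sum_e|e|>(d-1)n+Cm$. The degrees of the vertices of degree at least $d$ then sum to more than $Cm$.

Suppose first that the degrees of the vertices of degree at least $4q$ sum to at least $4qm$. These vertices and all the hyperedges span a subgraph of $B(\h)$ of average degree at least $4q$, and it contains a $q$-connected subgraph. In the latter, choose branch nodes for $F$ in $V(\h)$. For each incidence of a vertex and an edge of $F$, choose a neighbor of the corresponding branch node, with all choices distinct. After the branch nodes are removed the subgraph is still $k$-linked. Linking the chosen neighbors in pairs gives a Berge subdivision of $F$.

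We may therefore assume that more than $Am$ vertices have degree at least $d$. For each such vertex $x$, fix a set $N(x)$ of $d$ hyperedges containing it. For $Y\subseteq E(\h)$ let $X(Y)=\{x:N(x)\subseteq Y\}$. Each $d$-set occurs as $N(x)$ fewer than $5k$ times. In particular, $|X(Y)|\le M$ whenever $|Y|\le2s$.

Choose $Y\subseteq E(\h)$ minimal subject to
\begin{equation}\label{dense}
|Y|\ge2s\qquad\text{and}\qquad |X(Y)|>A(|Y|-s).
\end{equation}
Such a set exists, because $E(\h)$ satisfies \eqref{dense} when $A>M$. Since $|X(Y)|>As>M$, we have $|Y|>2s$. Also $|X(Y)|>A|Y|/2$. Let $B'$ be the bipartite graph on $X(Y)\cup Y$ that joins each $x$ to $N(x)$. By minimality, every node of $Y$ has degree greater than $A$ in $B'$.

\medskip\noindent\emph{The branch nodes.}
As $A$ is large, there is a sunflower consisting of distinct sets $N(x_v)$, one for each $v\in V(F)$, with $x_v\in X(Y)$. Let $Y_0$ be its kernel, and put $j=|Y_0|<d$. Represent $j$ edges of $F$ by the hyperedges of $Y_0$. We choose these edges so that the other $k-j$ edges form a graph of maximum degree at most $d-j$. For $d=k$ any choice works. For $d=k-1$ we have $k-j\ge2$, and it suffices to leave two disjoint edges unrepresented.

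For every unrepresented edge $uv$, choose one hyperedge in $N(x_u)\setminus Y_0$ and one in $N(x_v)\setminus Y_0$, with all choices distinct. Let $Z$ be the set of chosen hyperedges, so $|Z|\le2k$. Let $B''$ be $B'$ with $Y_0$ and all the $x_v$ removed. It remains to join the prescribed pairs of $Z$ by disjoint paths in $B''$.

\medskip\noindent\emph{A highly connected graph.}
Take an edge-maximal simple graph $G$ on $Y$ whose edges can be assigned distinct \emph{representatives} $x\in X(Y)$, each edge being contained in $N(x)$. If $x$ is not a representative, then $N(x)$ is a clique in $G$. If $G$ were $4q$-degenerate, it would have at most $4q|Y|$ edges and at most $2^{4q}|Y|$ nonempty cliques. This would give $|X(Y)|\le(4q+5k\,2^{4q})|Y|$, which is false for large $A$. Hence $G$ has a $q$-connected subgraph $G_0$.

\medskip\noindent\emph{Reaching $G_0$.}
We claim that $B''$ has $|Z|$ disjoint paths from $Z$ to $V(G_0)\setminus Y_0$. If not, Menger's theorem gives a separator $S$ with $|S|<|Z|$. Put
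\[
S_Y=(S\cap Y)\cup Y_0,\qquad S_X=(S\setminus Y)\cup\{x_v:v\in V(F)\},
\]
so that $|S_Y|\le s-1$ and $|S_X|\le s$. Let $Y'$ be the set of nodes of $Y$ reachable from $Z\setminus S$ in $B''-S$. Put $Y_1=Y'\cup S_Y$ and $Y_2=Y\setminus Y'$.

Both $Y_1\setminus S_Y$ and $Y_2\setminus S_Y$ are nonempty, the latter because $G_0$ has more than $|S_Y|$ vertices. Every $x\in X(Y)\setminus S_X$ lies in $X(Y_1)$ or in $X(Y_2)$. A node of $Y_i\setminus S_Y$ has more than $A-s\ge M$ neighbors in $X(Y_i)$, so $|Y_i|>2s$. The minimality of $Y$ now yields
\[
|X(Y)|\le A(|Y_1|-s)+A(|Y_2|-s)+s\le A(|Y|-s-1)+s\le A(|Y|-s),
\]
contrary to \eqref{dense}.

\medskip\noindent\emph{Linking.}
Choose these $|Z|$ paths with minimum total length. Each meets $V(G_0)$ only in its last node. Suppose that a path contains the representative of an edge of $G_0-Y_0$, other than as its penultimate node. Then both ends of that edge are last nodes of our paths, since otherwise the path could be shortened. So at most $2k+\binom{2k}2$ edges of $G_0-Y_0$ have their representative on the paths. At most $2k$ more are represented by some $x_v$.

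Remove all these edges from $G_0-Y_0$. The remaining graph has connectivity at least $q-k-4k-\binom{2k}2\ge10k$. Link the last nodes of our paths in it, in the prescribed pairs, and subdivide each edge used by its representative. This completes a Berge subdivision of $F$, a contradiction. \qed

\section{Proof of Lemma~\ref{main}}\label{secmain}

We begin with some properties of the weights. Every hyperedge of $\h$ has positive weight, and hence more than $\theta$ vertices. We always have $\omega(e)\le|e|$ and $\omega(e)\le r-\eta$. Removing $a$ vertices from a hyperedge decreases its weight by at most $\min\{4a,\,a+\theta\}$. Call $e$ \emph{short} if $\omega(e)=|e|-\theta$, and \emph{long} otherwise. A long hyperedge satisfies $|e|>r-\theta$ and $\omega(e)=r-\eta-4(r-|e|)$.

Suppose that $\h$ has no cluster. Every hyperedge satisfies $\omega(e)\le(1+\frac1{2k})(|e|-C)$. For short hyperedges this holds because $\theta\ge C$, and for long ones because $|e|\ge(2k+1)C$. By Lemma~\ref{sparse} and $n>\theta>2k$,
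\[
\omega(\h)\le\Big(1+\frac1{2k}\Big)(k-2)n<\Big(k-\frac32\Big)n<(k-1)(n-1).
\]
So i) holds. From now on we assume that $\h$ has a cluster.

\subsection{Paths between clusters}

For $U\subseteq V(F)$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$. Let $e_U$ be the number of edges meeting $U$.

\begin{claim}\label{graph}
There are an edge $uv$ of $F$ and a set $U\subseteq V(F)$ with $1\le|N(U)|<e_U\le k/1000$, such that either $d(u)+d(v)\le0.35k$, or $d(u)+d(v)\le0.51k$ and $|N(U)|=2$.
\end{claim}

\begin{proof}
If some edge $uv$ has $d(u)+d(v)\le k/1000$, take $U=\{u,v\}$. Otherwise the set $W$ of vertices of degree greater than $k/2000$ meets every edge, and $|W|<4000$. The vertices outside $W$ have degrees between $2$ and $|W|$. As $k$ is large, there are at least $|W|$ of them; let $U$ consist of exactly $|W|$. Then
\[
2\le|N(U)|\le|W|<2|W|\le e_U\le|W|^2\le k/1000 .
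\]
The degrees in $W$ sum to at most $k+|W|^2$. Let $v\in W$ have the smallest degree, and let $u$ be a neighbor of $v$ outside $W$. Then $d(u)+d(v)\le k/|W|+2|W|$. This is at most $0.35k$ if $|W|\ge3$. If $|W|=2$, it is at most $0.51k$, and $|N(U)|=2$.
\end{proof}

In the setting of Theorem~\ref{minor}, take $uv$ and $U$ from Claim~\ref{graph} and put $c=|N(U)|$. Put $\tau=0.35k$ in the first alternative and $\tau=0.51k$ in the second. In the setting of Theorem~\ref{subdiv}, take the given edge $uv$, and put $c=d(u)+d(v)-2$ and $\tau=0.35k$. In both settings,
\[
d(u)+d(v)\le\tau,\qquad 1\le c\le k/1000,\qquad\text{and}\qquad \tau=0.35k\ \text{ unless }\ c=2 .
\]

A vertex is \emph{heavy} for a cluster $\Q$ if it lies in at least $\tau$ hyperedges of $\Q$. Core vertices are heavy. By Claim~\ref{outside}, a hyperedge outside $\Q$ contains at most one vertex that is heavy for $\Q$. Hence two distinct clusters $\Q,\Q'$ share fewer than $\tau$ hyperedges: otherwise every vertex of $P(\Q')$ would be heavy for $\Q$, and would lie in every hyperedge of $\Q'\setminus\Q$. In particular,
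\begin{equation}\label{overlap}
|\Q'\setminus\Q|\ge0.48k .
\end{equation}

Form a graph $B^*$ from $B(\h)$ by adding, for every cluster $\Q$, a \emph{terminal} $z_\Q$ adjacent to the hyperedges of $\Q$. Paths in $B^*$ are \emph{independent} if any node lying on two of them is a terminal.

\begin{claim}\label{clean}
Consider at most $k$ independent paths in $B^*$ whose ends are not terminals. The occurrences of terminals can be replaced by vertices so that the paths become disjoint paths in $B(\h)$. The resulting paths contain at most $2k$ vertices of any core.
\end{claim}

\begin{proof}
Suppose that two vertices of $P(\Q)$ lie on one of the paths, with no hyperedge of $\Q$ between them. Replace each terminal between them by any vertex of its core. This gives a walk in $B(\h)$ that avoids $\Q$, contrary to Claim~\ref{outside}. So any family of at most $k$ independent paths contains at most $(k-1)+k$ vertices of $P(\Q)$. We can therefore replace the occurrences of terminals one at a time, each by an unused vertex of its core.
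\end{proof}

Since cores have at least $5k$ vertices and $F$ has at most $k$, there are always enough unused core vertices for the constructions below.

\begin{claim}\label{fewpaths}
No two distinct terminals $z_\Q,z_{\Q'}$ are joined by $c$ independent paths.
\end{claim}

\begin{proof}
Suppose they are. From each path take a subpath that starts in $\Q$, ends in $\Q'$, and contains no other hyperedge of $\Q\cup\Q'$. It may consist of a single hyperedge. Apply Claim~\ref{clean}. Now $k-1-c$ hyperedges of $\Q$ are unused and, by \eqref{overlap}, so are at least $0.47k$ hyperedges of $\Q'\setminus\Q$.

In the setting of Theorem~\ref{minor}, place $V(F)\setminus U$ in $P(\Q)$. The edges not meeting $U$ number $k-e_U\le k-1-c$, and we represent them in $\Q$. Place $U$ and a second copy of $N(U)$ in $P(\Q')$, and represent the $e_U$ edges meeting $U$ in $\Q'\setminus\Q$. Our $c$ paths join the two copies of each vertex of $N(U)$. This is a Berge $F$-minor.

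In the setting of Theorem~\ref{subdiv}, place $u,v$ in $P(\Q')$ and the other vertices of $F$ in $P(\Q)$. Represent $uv$ in $\Q'\setminus\Q$. Route the other $c$ edges at $u$ and $v$ along our paths, and represent the remaining $k-1-c$ edges in $\Q$. This is a Berge subdivision of $F$.
\end{proof}

\begin{claim}\label{fan}
Let $\Q\ne\Q'$ be clusters, and let $K$ be a set of at most $c$ vertices. Suppose that there are independent paths, one from each vertex of $K$ to $z_{\Q'}$, that contain no hyperedge of $\Q$. Then fewer than $\tau$ hyperedges of $\Q$ contain two or more vertices of $K$.
\end{claim}

\begin{proof}
Stop each path at its first hyperedge in $\Q'$, and apply Claim~\ref{clean}. Let $\Q_2$ be the set of hyperedges of $\Q$ with at least two vertices in $K$, and suppose that $|\Q_2|\ge\tau$.

In the setting of Theorem~\ref{subdiv} we have $\tau>(d(u)+d(v))|K|$. Hence two vertices of $K$ each lie in at least $d(u)+d(v)$ hyperedges of $\Q$. Their paths and a vertex of $P(\Q')$ connect them outside $\Q$, contrary to Claim~\ref{outside}.

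In the setting of Theorem~\ref{minor}, let $K_u\subseteq K$ be a minimal set meeting at least $d(u)-1$ hyperedges of $\Q_2$. Put $K_v=K\setminus K_u$ and fix $x\in K_u$. A hyperedge of $\Q_2$ that misses $K_v$ must meet $K_u\setminus\{x\}$, so there are at most $d(u)-2$ such hyperedges. We can thus choose $d(u)-1$ hyperedges of $\Q_2$ that meet $K_u$ and include all of these. Then we can choose $d(v)-1$ further hyperedges of $\Q_2$, each of which meets $K_v$.

Take two unused vertices $u',v'\in P(\Q')$. Join $u'$ to $K_u$ and $v'$ to $K_v$ along our paths. The two resulting trees are the branch sets of $u$ and $v$. An unused hyperedge of $\Q'\setminus\Q$ joins $u'$ to $v'$. Place the other vertices of $F$ in $P(\Q)$. The chosen hyperedges represent the other edges at $u$ and $v$, and the rest of $\Q$ represents the remaining edges. This is a Berge $F$-minor.
\end{proof}

\subsection{A cluster with a small boundary}

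We use the pendant pair theorem of Queyranne~\cite{Qu}. It states that if $f$ is a symmetric submodular function on the subsets of a finite set with at least two elements, then there are distinct elements $z,z'$ with
\[
f(\{z\})=\min\{f(T):z\in T,\ z'\notin T\}.
\]

Suppose first that $\h$ has at least two clusters. For a set $X$ of nodes of $B^*$, let $\partial X$ be the set of nodes outside $X$ that have a neighbor in $X$. For a set $T$ of terminals, let $f(T)$ be the minimum of $|\partial X|$ over all $X$ whose set of terminals is $T$ and for which $\partial X$ contains no terminal.

The sets $X$ for which $\partial X$ contains no terminal are closed under union and intersection, and $|\partial X|$ is submodular. So $f$ is submodular. Replacing $X$ by the complement of $X\cup\partial X$ shows that $f$ is symmetric. By Menger's theorem, $\min\{f(T):z\in T,\ z'\notin T\}$ is the maximum number of independent paths between $z$ and $z'$. Hence there are clusters $\Q\ne\Q'$ and a set $S$ of non-terminal nodes such that
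\begin{itemize}
\item $S$ separates $z_\Q$ from all other terminals, and
\item $z_\Q$ and $z_{\Q'}$ are joined by $|S|$ independent paths.
\end{itemize}
Claim~\ref{fewpaths} gives $|S|<c$. If instead $\h$ has only one cluster $\Q$, let $S$ consist of one vertex of its core. In either case $|S|\le k/1000$.

Let $\Gamma$ be the component of $B^*-S$ containing $z_\Q$. Let $I$ be the set of vertices of $\h$ in $\Gamma$, let $\R$ be the set of hyperedges in $\Gamma$ that do not belong to $\Q$, and write $P=P(\Q)$. We have $\Q\setminus S\subseteq\Gamma$. Every hyperedge in $\Gamma$ has all its vertices in $I\cup S$, and every hyperedge meeting $I$ lies in $\Gamma\cup S$.

No other cluster has a core vertex in $I$. Indeed, such a cluster has a hyperedge outside $S$, so its terminal would lie in $\Gamma$. It follows from this, or from the choice of $S$ when there is only one cluster, that $I\ne V(\h)$.

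Let $\sigma$ be $|\R|$ plus the number of short hyperedges in $\Q\setminus S$. There are two cases.

\medskip\noindent\textbf{Case 1: $\sigma\ge k/100$.}
We delete $I$ and all the hyperedges in $\Gamma$. Let $\E$ be the set of hyperedges in $\Gamma\cup S$, and put $I'=I\setminus P$. The sets $e\cap I'$, for $e\in\E$, form a hypergraph on $I'$ with no cluster. Lemma~\ref{sparse} gives $\sum_{e\in\E}(|e\cap I'|-C)\le(k-2)|I'|$, and so
\[
(k-1)|I'|\ge\sum_{e\in\E}\Big(\Big(1+\frac1k\Big)|e\cap I'|-2C\Big).
\]
A hyperedge outside $\Q$ contains at most one vertex of $P$. Hence $(k-1)|I\cap P|\ge\sum_{e\in\E}(|e\cap I\cap P|-1)$. Adding the two inequalities,
\[
(k-1)|I|\ge\sum_{e\in\E}b(e),\qquad\text{where}\quad b(e)=|e\cap I|+\frac{|e\cap I'|}k-2C-1 .
\]
We compare $b(e)$ with the weight that $e$ loses.
\begin{itemize}
\item If $e\in S$, it loses at most $|e\cap I|+\theta\le b(e)+\gamma+\theta$.
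\item If $e\in\Q\setminus S$ is long, it loses at most $|e|\le|e\cap I|+|S|\le b(e)+\gamma$.
\item If $e\in\Gamma$ is short, it loses $|e|-\theta\le b(e)+\gamma-\theta$.
\item If $e\in\R$ is long, then $|e\cap I'|\ge r-\theta-k\ge k\theta$. So it loses at most $|e|\le b(e)+\gamma-\theta$.
\end{itemize}
Exactly $\sigma$ hyperedges are of the last two kinds. Since $\theta=1000\gamma$, the total loss minus $(k-1)|I|$ is at most
\[
\frac k{1000}(\theta+\gamma)+k\gamma-\frac k{100}(\theta-\gamma)<0 .
\]
Thus ii) holds with $J=I$.

\medskip\noindent\textbf{Case 2: $\sigma<k/100$.}
Call a vertex of $I$ \emph{shared} if it lies in a hyperedge outside $\Q$. At most $|\R|+|S|\le0.011k$ hyperedges outside $\Q$ meet $I$, and each contains at most one vertex that is heavy for $\Q$. Let $K$ consist of the vertices in $S$ and the shared vertices of $I$ that are heavy for $\Q$. Then $|K|\le k$.

We delete $J=I\setminus K$ and all the hyperedges of $\Q$. Let $J$ have $p$ unshared vertices and $p'$ shared vertices. Each of the latter lies in fewer than $\tau$ hyperedges of $\Q$. Deleting it costs the hyperedges outside $\Q$ a weight of at most $4\cdot0.011k\le0.05(k-1)$.

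Below we choose a set $\G$ of long hyperedges of $\Q\setminus S$ with
\begin{equation}\label{good}
|\G|\ge1.8\tau\ge0.63k .
\end{equation}
Each member of $\G$ is contained in $J\cup K$. Let $\ell$ be the average of $r-|e|$ over $e\in\G$. The total weight of $\Q$ is at most
\[
(k-1)(r-\eta)-4\ell|\G|\le(k-1)(r-\eta-2.5\ell).
\]
So the deletion decreases the weight by at most $(k-1)(r-\eta-2.5\ell+0.05p')$. Since $|J|=p+p'$, alternative ii) holds as soon as
\begin{equation}\label{goal}
p+0.95p'+2.5\ell>r-\eta .
\end{equation}

\medskip\noindent\emph{Case 2a: $\R\ne\emptyset$.}
Let $\G$ consist of all long hyperedges of $\Q\setminus S$. Then $|\G|\ge0.98k$, so \eqref{good} holds. A hyperedge $e\in\G$ contains at least $|e|-k-p$ shared vertices of $J$. Counting incidences gives $p'\tau\ge|\G|(r-\ell-k-p)$, and hence $0.6p'\ge r-\ell-k-p$. A hyperedge of $\R$ has more than $\theta$ vertices, and those outside $K$ are shared vertices of $J$. Thus $0.35p'\ge0.35(\theta-k)>k$. Adding the two estimates proves \eqref{goal}.

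\medskip\noindent\emph{Case 2b: $\R=\emptyset$.}
Each $x\in K\setminus S$ lies in a hyperedge $e_x\in S\setminus\Q$, and these hyperedges are distinct. Hence $|K|\le|S|$. Let $\G$ consist of the long hyperedges of $\Q\setminus S$ with at most one vertex in $K$. If $|K|\le1$, then $|\G|\ge0.98k$ and \eqref{good} holds.

Suppose that $|K|\ge2$. Then $|S|\ge2$, so there are at least two clusters, $c>2$ and $\tau=0.35k$. Each of the $|S|$ independent paths from $z_\Q$ to $z_{\Q'}$ contains exactly one node of $S$. After that node it stays outside $\Gamma\cup S$, and so it avoids both $I$ and $\Q$. For $x\in K\cap S$, take the part of the path that starts at $x$. For $x\in K\setminus S$, take $x$ followed by the part that starts at $e_x$. These paths satisfy the hypothesis of Claim~\ref{fan}. Therefore
\[
|\G|\ge k-1-|S|-\sigma-\tau\ge0.63k,
\]
and \eqref{good} holds again.

If $p=r-\eta$ and $p'=0$, then iii) holds. We show that \eqref{goal} holds otherwise. This is clear if $p\ge r-\eta$, so put $a=r-1-p$ and assume that $a\ge\eta$. We must prove that
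\begin{equation}\label{last}
0.95p'+2.5\ell>a+1-\eta .
\end{equation}
A hyperedge $e\in\G$ contains at least $|e|-1-p$ shared vertices of $J$. Counting incidences gives $p'\ge1.8(a-\ell)$, so $0.95p'+2.5\ell\ge1.7a$. This proves \eqref{last} when $\eta=1$, and also when $a\ge2$.

There remains the case $\eta=0$ and $a\in\{0,1\}$. Suppose that \eqref{last} fails. Then $p'\le a+1$. We divide $\G$ into three classes.
\begin{itemize}
\item At most $\ell|\G|$ members have size less than $r$.
\item A member of size $r$ has at least $a$ shared vertices of $J$. If it has exactly $a$, then it consists of these, all $p$ unshared vertices, and one vertex of $K$. Hyperedges of size $r$ are not repeated, so there are at most $2|K|\le0.01|\G|$ such members.
\item A member with more than $a$ shared vertices of $J$ exists only if $p'=a+1$, and it then contains all of them. So there are fewer than $\tau\le0.56|\G|$ such members.
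\end{itemize}
If $p'\le a$, the third class is empty. Then $\ell\ge0.99$ and $2.5\ell>2$, so \eqref{last} holds after all. If $p'=a+1$, the failure of \eqref{last} gives $\ell\le0.04$. The three classes then contain at most $0.61|\G|$ hyperedges in total, which is impossible. This completes the proof of Lemma~\ref{main}. \qed

\end{document}
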